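\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\vs}{\varsigma}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Higher local Hamiltonians for affine Gaudin models\\ with zero dual Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
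We construct commuting local Hamiltonians of all odd spins for the quantum affine Gaudin models of Lie superalgebras with zero Killing form, including $\psl_{n|n}$, $\osp_{2n+2|2n}$ and $D(2,1;\alpha)$. The number of sites and the orders of the poles are arbitrary. For generic levels, no further local Hamiltonian can be added to the family. The construction rests on mutually commuting Virasoro algebras attached to the zeros of the twist function.
\end{abstract}

\section{Introduction}

Let $\g$ be a finite-dimensional complex Lie superalgebra with a nondegenerate even invariant supersymmetric form. Place copies of the affine algebra $\widehat\g$, of levels $k_1,\dots,k_N$, at distinct points $z_1,\dots,z_N\in\C$. The resulting \emph{affine Gaudin model} is governed by the \emph{twist function}
\[
\vp(z)=\sum_{i=1}^N\frac{k_i}{z-z_i}.
\]
Many integrable field theories are classical models of this kind \cite{FF2,V}. The quadratic quantum Hamiltonians are easy to write down. Feigin and Frenkel \cite{FF2} posed the problem of constructing the higher local ones. In finite type, the higher Hamiltonians come from the centre at the critical level \cite{FFR}.

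For a simple Lie algebra $\g$ with dual Coxeter number $h^\vee$, Lacroix, Vicedo and Young \cite{LVY1,LVY2} made the problem precise. For each exponent $j$ they conjectured the existence of a vector $\vs_j(z)$ of weight $j+1$ in the tensor product of the vacuum modules, with two properties. It is invariant under the diagonal action of $\g[t]$ modulo the image of the twisted derivative
\begin{equation}\label{tw}
h^\vee\pa_z-j\,\vp(z).
\end{equation}
Moreover, the products $\vs_i(z)_{(0)}\vs_j(w)$ vanish modulo twisted derivatives and translates. The Hamiltonians are then contour integrals of $\prod_i(z-z_i)^{-jk_i/h^\vee}\vs_j(z)$.

The cubic Hamiltonians for $\mathfrak{sl}_n$ were found in \cite{LVY2}. The quartic ones for $\mathfrak{sl}_2$ were found in \cite{FY}, where the higher ones were also computed to next-to-leading order. Low-spin charges for related $\mathfrak{sl}_2$ models appear in \cite{KL,LM}. For two sites, the coset construction \cite{GKO} connects the problem with the quantum KdV hierarchies of \cite{FF1}. We know of no published construction of local Hamiltonians of unbounded spin for an arbitrary number of sites.

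In the super case $h^\vee$ can vanish. This happens for $\psl_{n|n}$, $\osp_{2n+2|2n}$ and $D(2,1;\alpha)$, which are the symmetry algebras of conformal supergroup sigma models \cite{BVW,BZV}. The contour integrals then lose their meaning, while \eqref{tw} becomes multiplication by $-j\vp(z)$. So the Hamiltonians should be the values of $\vs_j(z)$ at the zeros of $\vp$, as they are in the classical theory \cite{LMV}.

We solve the problem in this form whenever the Killing form of $\g$ is zero. Each simple zero of $\vp$ carries a Virasoro algebra of central charge $\sdim\g$, and these algebras commute (Theorem~\ref{thm:vir}). In the terminology of \cite{HK}, they are solutions of the Virasoro master equation. We then use the quantum KdV densities, which \cite{FF1} provides for generic central charge. After showing that they have no poles, we evaluate them at $\sdim\g$. Poles are removed before evaluation at a superdimension in \cite{MN} as well, for Segal--Sugawara vectors.

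The main result is Theorem~\ref{thm:main}, which gives commuting Hamiltonians of all odd spins. Theorem~\ref{thm:max} shows that the family is maximal for generic levels. Theorem~\ref{thm:lead} shows that, for the three families of superalgebras above, the leading terms are forced. We do not treat the case $h^\vee\ne0$, and in particular we do not prove the original conjecture for simple Lie algebras.

\section{Affine Gaudin Hamiltonians}

\subsection{Current algebras}

From now on we assume that $\dim\g_{\bar0}\geqslant2$ and
\[
\str(\ad x\,\ad x')=0\qquad\text{for all }x,x'\in\g.
\]
The invariant form is denoted by $(\ ,\ )$. We have $\sdim\g=-2$ for $\psl_{n|n}$, and $\sdim\g=1$ for $\osp_{2n+2|2n}$ and $D(2,1;\alpha)$. Fix homogeneous bases $x_i$ and $x^i$ of $\g$ with $(x_i,x^j)=\delta_{ij}$.

To allow poles of any order, let $p(y)=\prod_i(y-z_i)^{n_i}$ have degree $d\geqslant2$. Put $A=\C[y]/(p)$ and fix a nonzero linear function $\theta:A\to\C$. For $p(z)\ne0$, set
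\[
a(z)=(z-y)^{-1}\in A,\qquad \vp(z)=\theta(a(z)).
\]
Then
\begin{equation}\label{res}
a(z)a(w)=\frac{a(z)-a(w)}{w-z},\qquad \theta(a(z)^2)=-\vp'(z).
\end{equation}
The map $\theta\mapsto p\vp$ identifies $A^*$ with the polynomials of degree less than $d$. By a \emph{zero} of $\vp$ we mean a zero in $\C\setminus\{z_1,\dots,z_N\}$.

The currents $x[a]_n$, linear in $x\in\g$ and $a\in A$, satisfy
\begin{equation}\label{rel}
\big[x[a]_m,x'[b]_n\big]=[x,x'][ab]_{m+n}+m\,\delta_{m,-n}\,(x,x')\,\theta(ab).
\end{equation}
If all $n_i=1$, then $A=\C^N$ and we recover the setting of the Introduction. The \emph{diagonal currents} are the $x[1]_n$.

\subsection{Local charges}

Let $V$ be the vacuum module for \eqref{rel}. It is a vertex superalgebra with vacuum $\vac$ and translation operator $T$, graded by weight; see \cite{K}. The vector space $V$ and the operator $T$ do not depend on $\theta$, and the products $u_{(n)}v$ are polynomial in $\theta$. The space $V/TV$ of \emph{local charges} is a Lie superalgebra with bracket induced by $u_{(0)}v$. A charge of weight $j+1$ is said to have \emph{spin} $j$. The vectors killed by all $x[1]_n$ with $n\geqslant0$ form a vertex subalgebra $V^{\g[t]}$.

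Sending $x[a]_{-1}$ to $x\otimes a$, and $x[a]_{-n}$ to zero for $n\geqslant2$, defines a map $V\to S(\g\otimes A)$ which kills $TV$. We call the image of a vector its \emph{leading term}. Put
\[
\Omega_a=\sum_i x^i[a]_{-1}\,x_i[a]_{-1}\vac,\qquad S(z)=\tfrac12\,\Omega_{a(z)},
\]
and let $q_a$ be the leading term of $\Omega_a$.

Let $\Vir_c$ be the universal Virasoro vertex algebra of central charge $c$. Proposition~\ref{prop:kdv} provides, for every $c$, the KdV densities
\begin{equation}\label{kappa}
\kappa_m=\sum b_{n_1\dots n_l}(c)\,L_{-n_1}\cdots L_{-n_l}\vac,\qquad b_{2\dots2}(c)=1,\qquad m\geqslant1,
\end{equation}
summed over $n_1\geqslant\dots\geqslant n_l\geqslant2$ with $n_1+\dots+n_l=2m$. Define
\begin{equation}\label{vs}
\vs_{2m-1}(z)=\sum b_{n_1\dots n_l}(\sdim\g)\,\big(-\vp'(z)\big)^{m-l}\,
S(z)_{(1-n_1)}\cdots S(z)_{(1-n_l)}\vac .
\end{equation}
For example, $\vs_1(z)=S(z)$ and $\vs_3(z)=S(z)_{(-1)}S(z)$. The leading term of \eqref{vs} is $2^{-m}q_{a(z)}^{\,m}$.

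\subsection{Main results}

\begin{theorem}\label{thm:vir}
For each simple zero $\zeta$ of $\vp$, the vector $\om_\zeta=-S(\zeta)/\vp'(\zeta)$ lies in $V^{\g[t]}$ and is a Virasoro vector of central charge $\sdim\g$. The Virasoro fields attached to distinct simple zeros commute.
\end{theorem}

If $\zeta$ is a zero of multiplicity $\mu$, $0\leqslant r<\mu$, and $j\geqslant1$ is odd, let $Q_j^{\zeta,r}$ be the class of the derivative $\vs_j^{(r)}(\zeta)$ in $V/TV$. We write $Q_j^\zeta=Q_j^{\zeta,0}$.

\begin{theorem}\label{thm:main}
All these vectors $\vs_j^{(r)}(\zeta)$ lie in $V^{\g[t]}$. The local charges $Q_j^{\zeta,r}$ are linearly independent and commute pairwise.
\end{theorem}

Equivalently, $x[1]_n\vs_j(z)$ is divisible by $\vp(z)$ for $n\geqslant0$, and $\vs_i(z)_{(0)}\vs_j(w)$ vanishes modulo $\vp(z)$, $\vp(w)$ and $TV$. Here the coefficients are rational functions regular away from the sites. These are the relations of \cite{LVY1,LVY2} at $h^\vee=0$.

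Replacing $\theta$ by $\lambda\theta$ rescales the levels without moving the zeros.

\begin{theorem}\label{thm:max}
Suppose that $\vp$ has $d-1$ distinct zeros, and fix $j\geqslant1$. The following holds for the levels $\lambda\theta$ and all but finitely many $\lambda$. Let $v\in V^{\g[t]}$ have weight $j+1$, and let its class commute with all $Q_1^\zeta$ and $Q_3^\zeta$. Then this class is a linear combination of the $Q_j^\zeta$ if $j$ is odd, and is zero if $j$ is even.
\end{theorem}

For $P\in S(\g)^\g$, let $P_a$ be its image in $S(\g\otimes A)$ under $x\mapsto x\otimes a$. Using the form, we also regard $P$ as a function on $\g$.

\begin{theorem}\label{thm:lead}
Let $\g$ be $\psl_{n|n}$ with $n\geqslant2$, $\osp_{2n+2|2n}$ with $n\geqslant1$, or $D(2,1;\alpha)$. Let $\h$ be its Cartan subalgebra. Fix $z$ and $P\in S^m(\g)^\g$. Suppose that $v\in V$ has weight $m$, depends polynomially on $\theta$, has leading term $P_{a(z)}$, and lies in $V^{\g[t]}$ whenever $\vp(z)=0$. Then $P|_\h$ is a multiple of $(x,x)^{m/2}$ if $m$ is even, and is zero if $m$ is odd.
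\end{theorem}

Theorems~\ref{thm:vir} and \ref{thm:main} are proved in Secs.~\ref{sec:vir} and \ref{sec:ham}, and the other two in Sec.~\ref{sec:com}.

\section{Commuting Virasoro vectors}\label{sec:vir}

\subsection{Invariant tensors}

The tensor $C=\sum_i x^i\otimes x_i$ is invariant and supersymmetric, so that $\sum_i[x^i,x_i]=0$. The Casimir operator of the adjoint representation,
\[
Hx=\sum_i[x^i,[x_i,x]]=\sum_i[[x,x^i],x_i],
\]
satisfies $(Hx,x')=\str(\ad x\,\ad x')$. Hence $H=0$.

For a tensor $u=\sum u'\otimes u''$, write $u(a,b)=\sum u'[a]_{-1}u''[b]_{-1}\vac$, and use the same notation for three factors. Consider
\[
f=\sum_{i,j}x^j\otimes[x_j,x^i]\otimes x_i .
\]
It corresponds, up to sign, to the form $([x,x'],x'')$, so it is totally super-skewsymmetric.

\begin{lemma}\label{lem:alt}
The trilinear map $(a,b,b')\mapsto f(a,b,b')$ from $A^3$ to $V$ is alternating.
\end{lemma}

\begin{proof}
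Interchange two adjacent currents in $f(a,b,b')$. The commutator term involves the tensor obtained by applying the Lie bracket to the corresponding factors of $f$. For the last two factors this tensor is $\sum_jx^j\otimes Hx_j=0$. By skew symmetry, it also vanishes for the first two. The lemma now follows from the skew symmetry of $f$.
\end{proof}

\subsection{Products of quadratic vectors}

\begin{proposition}\label{prop:ope}
For all $a,b\in A$ we have
\begin{align*}
(\Omega_b)_{(0)}\Omega_a&=4\,\theta(ab)\sum_i x^i[b]_{-2}\,x_i[a]_{-1}\vac+4f(b,ab,a),\\
(\Omega_b)_{(1)}\Omega_a&=4\,\theta(ab)\,C(b,a),\\
(\Omega_b)_{(3)}\Omega_a&=2\,\theta(ab)^2\sdim\g\cdot\vac .
\end{align*}
The other products $(\Omega_b)_{(n)}\Omega_a$ with $n\geqslant0$ are zero.
\end{proposition}

\begin{proof}
Put $u_x=\sum_i[x,x^i]\otimes x_i$. From \eqref{rel} and the invariance of $C$ we get
\begin{align}
x[b]_0\,\Omega_a&=u_x(ab,a)-u_x(a,ab),\label{m0}\\
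x[b]_1\,\Omega_a&=2\,\theta(ab)\,x[a]_{-1}\vac+(Hx)[a^2b]_{-1}\vac=2\,\theta(ab)\,x[a]_{-1}\vac,\label{m1}\\
x[b]_2\,\Omega_a&=\theta(a^2b)\sum_i(x,[x^i,x_i])\,\vac=0.\label{m2}
\end{align}
The higher modes kill $\Omega_a$ by weight.

Set $C_{r,s}=\sum_ix^i[b]_r\,x_i[b]_s$. Since $C$ is supersymmetric, $C_{r,s}=C_{s,r}$ for $r+s\ne0$. Normal ordering therefore gives
\[
(\Omega_b)_{(n)}=\sum_{r+s=n-1}C_{\min(r,s),\,\max(r,s)}.
\]
By \eqref{m2}, for $n=0,1,2,3$ this operator acts on $\Omega_a$ as
\[
2C_{-1,0}+2C_{-2,1},\qquad C_{0,0}+2C_{-1,1},\qquad 2C_{0,1},\qquad C_{1,1},
\]
respectively, and it acts as zero for $n\geqslant4$.

By \eqref{m1},
\[
C_{r,1}\Omega_a=2\,\theta(ab)\sum_ix^i[b]_r\,x_i[a]_{-1}\vac .
\]
This vanishes for $r=0$. For $r=1$ it equals $2\theta(ab)^2\sdim\g\cdot\vac$, because $\sum_i(x^i,x_i)=\sdim\g$. By \eqref{m0} and Lemma~\ref{lem:alt},
\[
C_{-1,0}\Omega_a=f(b,ab,a)-f(b,a,ab)=2f(b,ab,a).
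\]
It remains to compute $C_{0,0}\Omega_a$. When both zero modes act on the same current, we get the tensor $C'=(H\otimes1)C$. When they act on different currents, invariance gives $-C'$. Thus
\[
C_{0,0}\Omega_a=C'(ab^2,a)+C'(a,ab^2)-2C'(ab,ab)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vir}]
Suppose that $\theta(a^2)\ne0$ and put $\om=\Omega_a/(2\theta(a^2))$. Lemma~\ref{lem:alt} gives $f(a,a^2,a)=0$, and we have $T\Omega_a=2\sum_ix^i[a]_{-2}\,x_i[a]_{-1}\vac$. So Proposition~\ref{prop:ope} yields
\[
\om_{(0)}\om=T\om,\qquad \om_{(1)}\om=2\om,\qquad \om_{(2)}\om=0,\qquad
\om_{(3)}\om=\tfrac12\sdim\g\cdot\vac .
\]
By \eqref{res}, the choice $a=a(\zeta)$ gives $\om=\om_\zeta$. Since $\theta(a(\zeta))=0$, formulas \eqref{m0}--\eqref{m2} with $b=1$ show that $\om_\zeta\in V^{\g[t]}$.

Now let $a=a(\zeta)$ and $b=a(\zeta')$ for distinct zeros. By \eqref{res}, $ab$ is a multiple of $a-b$. Hence $\theta(ab)=0$, and $f(b,ab,a)=0$ by Lemma~\ref{lem:alt}. All products in Proposition~\ref{prop:ope} vanish.
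\end{proof}

\section{Construction of the Hamiltonians}\label{sec:ham}

\subsection{KdV densities at every central charge}

We use the following theorem of Feigin and Frenkel \cite{FF1}, in the case of $\widehat{\mathfrak{sl}}_2$. For generic $c$, that is, outside a countable set, $\Vir_c/T\Vir_c$ contains nonzero pairwise commuting elements of weights $2,4,6,\dots$. To reach the value $c=\sdim\g$, we must exclude poles.

We freely use variational derivatives of differential polynomials; see \cite{O}. For the derivation $X$ of $\C[u,u_1,u_2,\dots]$ which commutes with $\pa$ and sends $u$ to $uu_1$, where $u_k=\pa^ku$, the operator $D=X-u\pa$ kills $u$ and satisfies
\begin{equation}\label{hopf}
Du_k=\sum_{i=1}^k\binom ki u_i\,u_{k+1-i},\qquad k\geqslant1.
\end{equation}

\begin{lemma}\label{lem:hopf}
Let $R$ be a commutative superalgebra over $\C$. Let $D$ be an even derivation of $R[u_1,u_2,\dots]$ which preserves $R$ and satisfies \eqref{hopf}. Suppose that $(D+\nu u_1)F=0$. Then $F\in R$ if $\nu=0$, and $F=0$ if $\nu>0$.
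\end{lemma}

\begin{proof}
We have $Du_1=u_1^2$. For $k\geqslant2$, $Du_k$ equals $(k+1)u_1u_k$ plus terms free of $u_1$. Let $E$ be the grading operator for which $R$ has degree $0$, $u_1$ has degree $1$, and $u_k$ has degree $k+1$ for $k\geqslant2$. The part $F'$ of $F$ of highest degree in $u_1$ satisfies $u_1(E+\nu)F'=0$. If $\nu>0$, then $F'=0$. If $\nu=0$, then $F'\in R$, and so $F=F'$.
\end{proof}

In weight $2m$, the space $T\Vir_c$ lies in the span of monomials of length less than $m$. So the coefficient of $L_{-2}^m\vac$ is well defined on $\Vir_c/T\Vir_c$. The weight four part of this quotient is spanned by $\kappa_2=L_{-2}^2\vac$.

\begin{lemma}\label{lem:top}
For every $c\in\C$, a nonzero homogeneous element of $\Vir_c/T\Vir_c$ of positive weight which commutes with $\kappa_2$ has even weight $2m$ and a nonzero coefficient of $L_{-2}^m\vac$.
\end{lemma}

\begin{proof}
Filter $\Vir_c$ by the length of monomials. The associated graded is the Poisson vertex algebra $\C[u,u_1,\dots]$ with $\{u_\lambda u\}=(\pa+2\lambda)u$. The zero mode of $\kappa_2$ induces $6X$ on it. Since $\pa$ is injective in positive weight, passing to the associated graded commutes with taking the quotient by translates.

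The symbol $\rho$ of our element is thus nonzero modulo the image of $\pa$, while $X\rho$ lies in that image. Taking the variational derivative of the last condition gives $(X-u\pa)(\delta\rho/\delta u)=0$. By Lemma~\ref{lem:hopf}, $\delta\rho/\delta u\in\C[u]$. So $\rho$ is a nonzero multiple of some $u^m$ modulo the image of $\pa$.
\end{proof}

\begin{proposition}\label{prop:kdv}
There are vectors $\kappa_m$ of the form \eqref{kappa}, with coefficients in $\C[c]$, whose classes in $\Vir_c/T\Vir_c$ commute for every $c\in\C$.
\end{proposition}

\begin{proof}
The space $\Vir_c/T\Vir_c$ is independent of $c$, and its bracket is polynomial in $c$. By Lemma~\ref{lem:top} and the theorem of Feigin and Frenkel, the centraliser of $\kappa_2$ in weight $2m$ is one-dimensional for generic $c$, and hence over $\C(c)$.

Choose a spanning vector whose coordinates are polynomials with no common zero. At every $c$ it is a nonzero element of the centraliser. By Lemma~\ref{lem:top}, its coefficient of $L_{-2}^m\vac$ has no zeros, so it is a constant. Divide by this constant and choose a representative $\kappa_m$. For generic $c$ the classes of the $\kappa_m$ are proportional to the elements of Feigin and Frenkel. Their brackets are polynomial in $c$, and therefore vanish identically.
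\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose first that all zeros are simple. Theorem~\ref{thm:vir} gives homomorphisms
\[
\iota_\zeta:\Vir_{\sdim\g}\to V^{\g[t]},\qquad L_{-2}\vac\mapsto\om_\zeta,
\]
whose images commute. By \eqref{vs}, $\vs_{2m-1}(\zeta)=(-\vp'(\zeta))^m\iota_\zeta(\kappa_m)$. Invariance follows, and Proposition~\ref{prop:kdv} gives commutativity.

In general, perturb $\theta$ so that $p\vp$ has simple roots. A zero $\zeta$ of multiplicity $\mu$ splits into $\mu$ simple zeros. The divided difference of $\vs_j$ at $r+1$ of them tends to $\vs_j^{(r)}(\zeta)/r!$ as the perturbation is removed. The weight spaces are finite-dimensional and the products are polynomial in $\theta$, so invariance and commutativity pass to the limit.

For independence it suffices to fix $j=2m-1$. Choose $x\in\g_{\bar0}$ with $(x,x)=2$, and let $\psi\in A^*$. At the point $(x,\cdot)\otimes\psi$, the leading term of $\vs_j(z)$ takes the value $\psi(a(z))^{2m}$. Here $p(z)\psi(a(z))$ is an arbitrary polynomial of degree less than $d$, and the multiplicities of the zeros of $\vp$ add up to less than $d$. So the derivatives of $\psi(a(z))^{2m}$ of orders $r<\mu$ at the zeros can be prescribed arbitrarily, provided that the values for $r=0$ are nonzero. Hence the leading terms of the $Q_j^{\zeta,r}$ are linearly independent.\qed

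\section{Completeness}\label{sec:com}

\subsection{A classical centraliser}

Let $\mathcal P$ be the superalgebra of differential polynomials in the components of a $\g$-valued field $J$. Put $q=(J,J)$ and $q_k=\pa^kq$. Let $Y$ be the derivation which commutes with $\pa$ and satisfies $YJ=\pa(qJ)$. In this subsection, degree means degree in $J$ and its derivatives.

\begin{lemma}\label{lem:cl}
Let $\rho\in\mathcal P$ be homogeneous of degree $l\geqslant2$, with $Y\rho\in\pa\mathcal P$. Then $\rho\in\C[q]+\pa\mathcal P$.
\end{lemma}

\begin{proof}
We regard $J$ as an even element of $\g\otimes\mathcal P$. We may assume that $\rho$ is even, multiplying it by an auxiliary odd constant if necessary. All vectors and operators below are then even, so no signs arise.

\emph{Polar coordinates.} The element $q$ is not a zero divisor. Adjoin $r=q^{1/2}$ and $r^{-1}$. Let $W$ be the superalgebra of differential polynomials in a $\g$-valued field $e$, with derivation $\pa'$, modulo the differential ideal generated by $(e,e)-1$. The substitutions $J=re$ and $(\pa')^ke=(r^{-1}\pa)^k(J/r)$ are mutually inverse, and give
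\[
\mathcal P[r^{\pm1}]=W[r^{\pm1},q_1,q_2,\dots],\qquad \pa|_W=r\pa'.
\]
Note that $W$ lies in nonpositive degrees.

Put $Z=Y-q\pa$. Then $ZJ=q_1J$, $Zr=q_1r$ and $[Z,\pa]=q_1\pa$. So $Z$ kills $e$ and commutes with $r^{-1}\pa$, which means that it kills $W$. Since $Yq=3qq_1$, the element $Zq_k$ equals $2qq_{k+1}$ plus terms involving only $q,\dots,q_k$. Looking at the last of the variables $r,q_1,q_2,\dots$ on which an element depends, we get
\begin{equation}\label{ker}
\ker Z=W.
\end{equation}

\emph{The linearised equation.} Let $\gamma$ be the variational gradient of $\rho$. If $\gamma=0$, then $\rho\in\pa\mathcal P$, so assume that $\gamma\ne0$. The condition on $\rho$ gives
\[
Y\gamma=M\pa\gamma,\qquad\text{where } Mv=qv+2J\,(J,v).
\]
Write the linearisation of $\gamma$ as $\sum_{k=0}^nG_k\pa^k$, with $G=G_n\ne0$. Linearise the equation and compare the coefficients of $\pa^{n+1}$ and $\pa^n$. We obtain $GM=MG$ and, if $n\geqslant1$,
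\begin{equation}\label{lin}
Y(G)-M\pa(G)+(n+1)\,G\,\pa(M)+[G_{n-1},M]=0 .
\end{equation}
Define projections by $\pi v=J\,(J,v)/q$ and $\Pi=1-\pi$. Then $M=3q\pi+q\Pi$, so $G$ commutes with $\pi$. We also have
\[
Z(\pi)=0,\qquad \Pi\,\pa(M)\,\Pi=q_1\Pi,\qquad \pi\,\pa(M)\,\pi=3q_1\pi .
\]

\emph{The case $n\geqslant1$.} Multiplying \eqref{lin} by $\Pi$ on both sides gives $Z(r^{n+1}\Pi G\Pi)=0$. The entries of $r^{n+1}\Pi G\Pi$ have degree $n+l-1>0$, so they vanish by \eqref{ker}. Thus $G=F\pi$ for a scalar $F$. Multiplying \eqref{lin} by $\pi$ on both sides now gives
\[
\big(D+(n+1)q_1\big)F=0,\qquad D=\tfrac13Y-q\pa .
\]
The derivation $D$ kills $r$, acts on $W$ as $-\frac23r^3\pa'$, and satisfies \eqref{hopf} with $u_k=q_k$. Lemma~\ref{lem:hopf}, with $R=W[r^{\pm1}]$, gives $F=0$. This contradicts $G\ne0$.

\emph{The case $n=0$.} Modulo $\pa\mathcal P$ we may replace $\rho$ by $(\gamma,J)/l$, which is a polynomial in $J$ alone. By homogeneity $(l-1)\gamma=GJ$, so $\Pi\gamma=0$. Hence $\rho$ is constant on the complex supersphere $q=1$, which is connected because $\dim\g_{\bar0}\geqslant2$. Therefore $\rho$ is a multiple of $r^l$, and $l$ must be even.
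\end{proof}

\subsection{Proof of Theorem~\ref{thm:max}}

Let $\zeta_1,\dots,\zeta_{d-1}$ be the zeros. Put $a_0=1$ and $a_s=a(\zeta_s)$ for $s\geqslant1$. The polynomial $p\vp$ has degree $d-1$, and its leading coefficient is $\theta(1)$. So $\theta(1)\ne0$, and by \eqref{res} the $a_s$ form a basis of $A$, orthogonal for $\theta(ab)$, with $\theta(a_s^2)\ne0$.

The proof of Theorem~\ref{thm:vir} gives $d$ commuting Virasoro vectors $\om_s$, proportional to $\Omega_{a_s}$. Let $\iota_s$ be the corresponding homomorphisms from $\Vir_{\sdim\g}$. Denote by $K_\lambda$ the space of charges of spin $j$ which commute with all $\iota_s(\kappa_1)$ and $\iota_s(\kappa_2)$, for $0\leqslant s<d$, at the levels $\lambda\theta$. Since $\om_0$ is built from diagonal currents, the class of $v$ lies in $K_\lambda$.

We bound $\dim K_\lambda$ by a degeneration. Write $\lambda=\varepsilon^{-4}$ and multiply all currents by $\varepsilon^3$. The two terms on the right of \eqref{rel} acquire the factors $\varepsilon^3$ and $\varepsilon^2$. This defines a vertex superalgebra over $\C[\varepsilon]$ which is commutative modulo $\varepsilon^2$. At $\varepsilon=0$ it becomes $\mathcal P_0\otimes\dots\otimes\mathcal P_{d-1}$, with one copy of $\mathcal P$ for each $a_s$.

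Form $\Omega_{a_s}$ and $(\Omega_{a_s})_{(-1)}\Omega_{a_s}$ from the rescaled currents, and divide their zero modes by $\varepsilon^2$. At $\varepsilon=0$ these operators become nonzero multiples of $\pa_s$ and $Y_s$, that is, of $\pa$ and $Y$ acting on the factor $\mathcal P_s$. By semicontinuity, for all but finitely many $\lambda$, $\dim K_\lambda$ is at most the dimension of their common kernel on charges of spin $j$.

Let $\mathcal P_s^+$ be the part of positive weight. It is a graded torsion-free, and hence free, $\C[\pa_s]$-module. The space of charges of positive weight is the direct sum, over nonempty sets $I$, of the spaces
\[
\Big(\bigotimes_{s\in I}\mathcal P_s^+\Big)\Big/\Big(\sum_{s\in I}\pa_s\Big)\Big(\bigotimes_{s\in I}\mathcal P_s^+\Big).
\]
Each summand is a free module over the domain $\C[\pa_s:s\in I]/(\sum_{s\in I}\pa_s)$. If $|I|\geqslant2$, then $\pa_s$ is injective on it for $s\in I$. If $|I|=1$, Lemma~\ref{lem:cl} applies, since linear terms of weight at least two are total derivatives.

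It follows that $K_\lambda=0$ for even $j$, and that $\dim K_\lambda\leqslant d$ for $j=2m-1$. In the second case the classes of the $\iota_s(\kappa_m)$ form a basis of $K_\lambda$, as their leading terms are independent.

It remains to exclude $s=0$ from the expansion of the class of $v$. The zero modes of $v$ and of $\iota_s(\kappa_m)$, $s\geqslant1$, kill $\om_0$. On the other hand, $(\kappa_m)_{(0)}L_{-2}\vac$ has symbol $m(2m-1)u^{m-1}u_1$. So the Poincar\'e--Birkhoff--Witt symbol of $\iota_0(\kappa_m)_{(0)}\om_0$ is a nonzero multiple of $q^{m-1}q_1\in\mathcal P_0$. The coefficient of $\iota_0(\kappa_m)$ is therefore zero.\qed

\subsection{Proof of Theorem~\ref{thm:lead}}

Put $a=a(z)$. Letting $\theta$ tend to zero in the hyperplane $\theta(a)=0$, we may assume that $\theta=0$. The vector $v$ is the symmetrisation of $P$ in the currents $x[a]_{-1}$, plus monomials of length less than $m$.

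Take $\xi,\eta,x\in\h$ with $x$ generic. Since $d\geqslant2$, the elements $a$ and $a^2$ are linearly independent. So there is a linear function on $\g\otimes A$ which vanishes on $\g_\beta\otimes A$ for all roots $\beta$, and restricts to $(x,\cdot)$ on $\g\otimes a$ and to $(\eta,\cdot)$ on $\g\otimes a^2$. We evaluate the leading term of $\xi[1]_1v=0$ at this function.

A monomial of length less than $m$ contributes only through the commutator of $\xi[1]_1$ with a mode $x'[b]_{-2}$. This contribution vanishes, because $[\xi,x']$ is a sum of root vectors. In the symmetrisation of $P$, each pair of factors $x'[a]_{-1}$, $x''[a]_{-1}$ is replaced by $[[\xi,x'],x''][a^2]_{-1}$. Summing over the pairs, we obtain
\[
\str\big(P''(x)\,\ad\xi\,\ad\eta\big)=0,
\]
where the Hessian $P''(x)$ is viewed as an operator on $\g$. Let $w\in\h$ be the gradient of $P$ at $x$. Invariance gives $P''(x)[x',x]=[x',w]$, so $P''(x)$ acts on $\g_\beta$ by the scalar $c_\beta=\beta(w)/\beta(x)$. Taking $\eta=\xi$, we get
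\begin{equation}\label{one}
\sum_\beta(\sdim\g_\beta)\,c_\beta\,\beta(\xi)^2=0\qquad\text{for all }\xi\in\h .
\end{equation}
Since $\dim\h\geqslant2$, it suffices to deduce that $w$ is proportional to $x$. Below, subscripts denote standard coordinates on $\h$.

For $\osp_{2n+2|2n}$, the coefficient of $\xi_i\xi_j$ in \eqref{one}, with $i\ne j$, gives
\[
\frac{w_i+w_j}{x_i+x_j}=\frac{w_i-w_j}{x_i-x_j}.
\]
Hence $w_ix_j=w_jx_i$.

For $D(2,1;\alpha)$, the roots are $\pm2\xi_i$ and $\pm\xi_1\pm\xi_2\pm\xi_3$. The three mixed coefficients of \eqref{one} force $c_\beta$ to take the same value on all odd roots. These roots span $\h^*$, so $w$ is proportional to $x$.

For $\psl_{n|n}$, the space $\h$ is the hyperplane $\sum_is_i\xi_i=0$ in $\C^{2n}$ modulo $(1,\dots,1)$, where $n$ of the signs $s_i$ are positive and $n$ are negative. Condition \eqref{one} says that $\sum_{i<j}s_is_jc_{ij}(\xi_i-\xi_j)^2$ is divisible by $\sum_is_i\xi_i$. Comparing mixed coefficients, we find numbers $t_i$ with $c_{ij}=t_i+t_j$. Thus
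\[
w_i-w_j=(t_i+t_j)(x_i-x_j).
\]
Summing this cyclically over three indices shows that the points $(x_i,t_i)$ are collinear, say $t_i=b_0+b_1x_i$. Then $w_i=2b_0x_i+b_1x_i^2+\text{const}$. The condition $\sum_is_iw_i=0$ reads $b_1(x,x)=0$. So $b_1=0$ and $w=2b_0x$ in $\h$.\qed

\begin{remark}
(i) At a simple zero $\zeta$, let $L^\zeta_n$ be the modes of $\om_\zeta$ on a highest weight module. In the cylinder coordinate, the charges $Q_j^\zeta$ act, up to scalars, as the local integrals of motion of \cite{BLZ} written in the $L_n^\zeta$. For example, take simple poles and one of the superalgebras of Theorem~\ref{thm:lead}, with Weyl vector $\varrho$. A tensor product of highest weight vectors of weights $\Lambda_i\in\h^*$ is primary for $\om_\zeta$, of conformal weight
\[
-\frac{(\Lambda(\zeta),\Lambda(\zeta))-2(\varrho,\Lambda'(\zeta))}{2\vp'(\zeta)},
\qquad \Lambda(z)=\sum_i\frac{\Lambda_i}{z-z_i}.
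\]
On the Virasoro module that it generates, the spectral problem is that of quantum KdV with $c=-2$ or $c=1$. We do not describe the eigenvalues on general Bethe vectors.

(ii) The twist function of the principal chiral model with Wess--Zumino term has two double poles and, for generic couplings, two simple zeros. Theorem~\ref{thm:vir} then gives two commuting Virasoro algebras of central charge $\sdim\g$. This agrees with the central charges found by field-theoretic arguments in \cite{ABT,BVW,BZV}.
\end{remark}

\end{document}
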